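\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\def\F{\mathbb F}
\def\bG{\mathbf G}
\def\PP{\mathcal P}
\def\WW{\mathcal W}
\def\la{\langle}
\def\ra{\rangle}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\SU{{\rm SU}}
\def\Sp{{\rm Sp}}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}
\def\PSU{{\rm PSU}}
\def\GammaL{\Gamma{\rm L}}
\def\Spin{{\rm Spin}}
\def\Sz{{\rm Sz}}
\def\Ree{{\rm Ree}}
\def\Sym{{\rm Sym}}
\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\Hom{{\rm Hom}}
\def\Fix{{\rm Fix}}
\newcommand{\case}[1]{\smallskip\noindent{\em #1}\quad}

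\begin{document}

\title[Innately transitive groups of bounded rank]{Primitive and innately transitive permutation groups of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite primitive, quasiprimitive and innately transitive permutation groups of rank at most $3$ are known. We treat every fixed rank, with finitely many exceptions for each rank. When the plinth is nonabelian we give necessary and sufficient conditions for the rank to be bounded. When it is abelian the problem reduces to primitive linear groups with boundedly many orbits on vectors, and we list these according to a normal subgroup and its module. Every entry of the list gives groups of bounded rank. One step in the proof is a lower bound of order $\sqrt q$, independent of the Lie type, for the rank of a simple group of Lie type over $\F_q$ in any transitive action of degree divisible by the characteristic.
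\end{abstract}

\maketitle

\section{Introduction}

This paper is about finite transitive permutation groups with few orbits on ordered pairs of points. The number of these orbits is the \emph{rank}. A group is \emph{innately transitive} if one of its minimal normal subgroups, called a \emph{plinth}, is transitive \cite{BP}. This class contains all primitive and all quasiprimitive groups. Baykalov, Devillers and Praeger \cite{BDP} completed the list of its members of rank $3$. Our aim is to deal with all ranks at once, at the price of finitely many exceptions for each rank.

\subsection*{Permutation groups of small rank}

The primitive groups of rank $3$ were classified in a series of papers that includes \cite{Ban,KaL,Lie87,LS86}. The classification was extended to quasiprimitive groups in \cite{DGLPP}, to innately transitive groups in \cite{BDP}, and to semiprimitive groups in \cite{HLZ,LYZ}. For ranks $4$ and $5$ there are lists of non-affine primitive groups; see \cite{Allen} for an account of the work of Cuypers, Vauhkonen, Muzychuk and Spiga.

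For an arbitrary fixed rank, the closest results are those of Bannai \cite{Ban} on symmetric groups, Seitz \cite{Sei} on groups of a fixed Lie type over large fields, and Kantor \cite{Kan} on classical groups of large dimension. Two other conditions have been studied for their interest in model theory. A bound on the number of orbits on $4$-tuples or $5$-tuples \cite{CH,KLM} is much stronger than a bound on the rank, since it bounds the fields involved. A bound on the diameters of the orbital graphs \cite{LMT} is much weaker: for bounded $d$ it holds for every affine group whose stabiliser is an irreducible subgroup of $\GL_d(q)$ containing the scalars. Together these results describe the primitive groups of bounded rank with nonabelian socle, and we claim no novelty for that case. Our concern is with the imprimitive groups and the affine groups.

\subsection*{Nonabelian plinths}

The rank of an innately transitive group does not bound the rank of its plinth.

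\begin{example}\label{ex:bdp}
{\bf [A plinth of large rank, from \cite{BDP}]} Let $q$ be a power of the prime $p$, let $d\geq3$, and let $\ell$ be a prime dividing $(q-1)/(d,q-1)$ such that $p$ is a primitive root modulo $\ell$. Let $\Omega$ be the set of nonzero vectors of $\F_q^d$ modulo the group of $\ell$th powers in $\F_q^*$. Then $\GammaL_d(q)$ induces an innately transitive group of rank $3$ on $\Omega$. Its plinth $\PSL_d(q)$ has rank $\ell+1$.
\end{example}

We therefore need a form of Seitz's theorem that allows for a centraliser and for field automorphisms, and whose constants do not depend on the Weyl group.

\medskip\noindent{\bf Objective 1:}\quad Bound from below the rank of any group with a transitive normal subgroup of Lie type, when the degree is divisible by the characteristic.

\medskip\noindent{\bf Objective 2:}\quad Find necessary and sufficient conditions for groups with nonabelian plinth to have bounded rank.

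\subsection*{Abelian plinths and linear groups with few orbits}

An innately transitive group with abelian plinth is a primitive affine group $V{:}H$, where $H\leq\GL(V)$ is irreducible over $\F_p$. Its rank is the number of $H$-orbits on $V$. The corresponding problem for connected algebraic groups was solved by Kac \cite{Kac} in characteristic $0$ and by Guralnick, Liebeck, Macpherson and Seitz \cite{GLMS} in general. Their modules supply many finite examples, but they do not settle the finite problem.

\begin{example}
{\bf [A Suzuki factor]} The group $\Sz(q)$ has $1,2,4,2,1$ orbits on the subspaces of $\F_q^4$ of dimensions $0,\dots,4$. So for all $a\geq4$ the group $\GL_a(q)\otimes\Sz(q)$ gives a primitive group of rank $10$.
\end{example}

\begin{example}
{\bf [Dependence on the characteristic]} Let $q=p^f$ with $f\geq3$, and let $\theta$ be the map $x\mapsto x^p$. Let $H$ consist of the maps $A\mapsto\lambda g^{-1}Ag^\theta$ on $2\times2$ matrices, with $\lambda\in\F_q^*$ and $g\in\GL_2(q)$. The algebraic group has finitely many orbits for every $p$. By Shintani descent, the $H$-orbits on invertible matrices correspond to the conjugacy classes of $\PGL_2(p)$. Thus the rank is $6$ for $p=2$, and $p+5$ for odd $p$.
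\end{example}

\noindent{\bf Objective 3:}\quad Determine the large primitive linear groups with boundedly many orbits on vectors.

\subsection{Statements of the main results}

\begin{maintheorem}\label{t:lie}
There is an absolute constant $\kappa>0$ with the following property. Let $T$ be a finite simple group of Lie type over $\F_q$, where $q=p^f$, acting transitively on a set $\Omega$ of size divisible by $p$. Then $T$ has rank at least $\kappa\sqrt q$, and $N_{\Sym(\Omega)}(T)$ has rank at least $\kappa\sqrt q/f$.
\end{maintheorem}

The exponent $1/2$ is best possible, as is shown by $\PSL_2(q)\cong\Omega_4^-(\sqrt q)$ acting on an orbit of nonsingular points. The next result achieves Objective 2.

\begin{maintheorem}\label{t:nonab}
For each $r$ there is a constant $c$ with the following property. Let $G\leq\Sym(\Omega)$ be innately transitive of rank at most $r$, with nonabelian plinth $M$ and $|\Omega|>c$, and let $\alpha\in\Omega$. Then $M$ may be identified with $T^k$, where $T$ is simple and $k\leq c$, so that $K^k\leq M_\alpha$ and one of the following holds.
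\begin{enumerate}
\item[$(a)$] $T=A_m$, and $K$ is the pointwise stabiliser of at most $c$ points.
\item[$(b)$] $T$ is a classical group over a field of order at most $c$. Its natural module has a decomposition $U\oplus W$, orthogonal if there is a form, with $\dim U\leq c$. The group $K$ acts trivially on $U$, and on $W$ as $\SL(W)$, $\SU(W)$, $\Sp(W)$ or $\Omega(W)$ according to the type of $T$, except that in characteristic $2$ we replace $\Sp(W)$ by $\Omega^\pm(W)$.
\item[$(c)$] $T$ is of Lie type in characteristic $p$, and $K=O^{p'}(P)$ for a proper parabolic subgroup $P$ with at most $c$ double cosets. Moreover $M_\alpha\leq P^k$, and $G_\alpha$ has at most $c$ orbits in its conjugation action on the abelian group $P^k/M_\alpha$.
\end{enumerate}
Conversely, every innately transitive group satisfying these conditions has rank bounded in terms of $c$.
\end{maintheorem}

The last condition in $(c)$ extends the notion of a special pair from \cite{BDP}, in which $k=1$ and the conjugation action has two orbits.

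Our final result achieves Objective 3. We write $E(H)$ for the product of the components (subnormal quasisimple subgroups) of $H$.

\begin{maintheorem}\label{t:ab}
For each $r$ there is a constant $c$ with the following property. Let $V{:}H$ be a primitive affine group of rank at most $r$ in characteristic $p$, with $|V|>c$. Then $V=V_1\oplus\dots\oplus V_k$ with $k<r$ and $H\leq H_1\wr S_k$, where the group $H_1$ induced on $V_1$ is a primitive linear group, and one of the following holds.
\begin{enumerate}
\item[$(a)$] $H_1\leq\GammaL_1(q)$, where $q=|V_1|$.
\item[$(b)$] $H_1$ has a normal subgroup $N$ which is a classical group $\SL_d$, $\SU_d$, $\Sp_d$ or $\Omega^\epsilon_d$ over a field of order at most $c$, and $V_1$ is a sum of at most $c$ copies of its natural module.
\item[$(c)$] $V_1=\F_q^d$ and $H_1\leq\GammaL_d(q)$, and $N=E(H_1)$ is absolutely irreducible and is as in Table~$\ref{t:one}$ or Table~$\ref{t:two}$.
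\end{enumerate}
Conversely, let $H_0$ be $\F_q^*$, $N$ or $\F_q^*N$ in the respective cases. Then the number of orbits of $H_0\wr S_k$ on $V$ is bounded in terms of $c$ and $k$.
\end{maintheorem}

In the tables, groups are given up to central quotients and modules up to automorphisms. A number in square brackets is the dimension of the module over $\F_q$, and $W$ is the natural module for $\SL_m$. In Table~\ref{t:two} a group without brackets acts on its natural module, the other modules are those of Table~\ref{t:one} or tensor products of natural modules, and $\Omega_4^+(q)=\SL_2(q)\circ\SL_2(q)$ is allowed.

\begin{table}[ht]
\small
\begin{tabular}{|c|p{7.6cm}|p{5.6cm}|}
\hline
Line & $N$ & Module and conditions\\ \hline
1 & $\SL_d(q^{1/e})$, $\Sp_d(q^{1/e})$, $\SU_d(q^{1/2})$, $\Omega_d^\epsilon(q)$ & natural; $e\leq3$\\ \hline
2 & $\SL_m(q)$, $m\leq c$ & $\Lambda^2W$ ($m\geq5$), $S^2W$ ($m\geq3$, $p$ odd)\\ \hline
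3 & $\SL_m(q^2)$, $3\leq m\leq c$ & Hermitian $m\times m$ matrices\\ \hline
4 & $\SL_m(q)$, $2\leq m\leq c$ & $W\otimes W^\theta$ or $W^*\otimes W^\theta$, where $1\ne\theta\in\Aut(\F_q)$, $|\Fix(\theta)|\leq c$\\ \hline
5 & $\SL_2(q)\,[4]$ & $S^3W$, $p\geq5$\\
 & $\SL_2(q^3)\,[8]$ & $W\otimes W^{(q)}\otimes W^{(q^2)}$\\
 & $\Sp_6(q)\,[14]$ ($p$ odd), $\SL_6(q)\,[20]$, $\SU_6(q)\,[20]$, $\SL_7(q)\,[35]$, $\SL_8(q)\,[56]$ & highest weight $\omega_3$\\ \hline
6 & $\Spin_7(q)\,[8]$, $\Spin_8^-(q^{1/2})\,[8]$, $\Spin_9(q)\,[16]$, $\Spin_{10}^+(q)\,[16]$, $\Spin_{11}(q)\,[32]$, $\Spin_{12}^+(q)\,[32]$, $\Spin_{14}^+(q)\,[64]$ & spin or half-spin\\ \hline
7 & $G_2(q)\,[7]$ ($p$ odd), $E_6(q)\,[27]$, $E_7(q)\,[56]$ & minimal\\ \hline
8 & $G_2(q)\,[6]$, $G_2(q^{1/2})\,[6]$, $\Sz(q)\,[4]$ & minimal; $p=2$\\ \hline
9 & $\SL_3(q)\,[7]$, $\SU_3(q)\,[7]$, $\Ree(q)\,[7]$, $\Sp_6(q)\,[13]$, $\SL_4(q)\,[16]$, $F_4(q)\,[25]$ & restricted; $p=3$\\ \hline
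\end{tabular}
\smallskip
\caption{Quasisimple groups $N$ for Theorem~\ref{t:ab}$(c)$}\label{t:one}
\end{table}

\begin{table}[ht]
\small
\begin{tabular}{|c|c|p{7.3cm}|l|}
\hline
Line & On $X$ & On $Y$ & Conditions\\ \hline
1 & $\SL_a(q)$ & $\SL_b(q^{1/e})$, $\SU_b(q^{1/2})$, $\Sp_b(q)$, $\Omega_b^\epsilon(q)$ & $e\leq3$, $\min(a,b)\leq c$\\
2 & $\SL_a(q)$ & $\Sz(q)\,[4]$, $G_2(q)\,[6]$, $\SL_2(q)\circ\SL_3(q)\,[6]$ & \\
3 & $\SL_a(q)$ & $\SL_5(q)\,[10]$ & $a\leq4$\\
4 & $\SL_a(q)$ & $\Spin_7(q)\,[8]$, $\Spin_{10}^+(q)\,[16]$ & $a\leq3$\\
5 & $\SL_2(q)$ & $\SL_3(q)\,[6]$, $\SL_3(q^2)\,[9]$, $\SL_6(q)\,[15]$, $\SL_7(q)\,[21]$, $G_2(q)\,[7]$, $E_6(q)\,[27]$ & \\
6 & $\Sp_a(q)$ & $\SL_2(q^{1/e})$, $\SL_3(q^{1/e})$, $\SU_3(q^{1/2})$, $\Omega_3(q)$ & $a\geq4$, $e\in\{2,3\}$\\
7 & $G_2(q)\,[6]$ & $\SL_2(q^{1/e})$ & $p=2$, $e\in\{2,3\}$\\ \hline
\end{tabular}
\smallskip
\caption{Groups $N$ acting on $V_1=X\otimes Y$ for Theorem~\ref{t:ab}$(c)$}\label{t:two}
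\end{table}

As in Liebeck's theorem for rank $3$ \cite{Lie87}, the linear groups are specified by a normal subgroup and its module. We do not determine which scalars $H_1$ must contain, or which subgroups of $H_1\wr S_k$ still have bounded rank. We also make no attempt to compute $c$. Theorems~\ref{t:nonab} and~\ref{t:ab} depend on the classification of the finite simple groups.

Section~\ref{s:few} contains three counting lemmas. In Section~\ref{s:simple} we prove Theorem~\ref{t:lie} and apply it to simple groups. Tables~\ref{t:one} and~\ref{t:two} are derived in Sections~\ref{s:quasi} and~\ref{s:tensor}, and in Section~\ref{s:ex} we show that their entries have boundedly many orbits. The proofs of Theorems~\ref{t:nonab} and~\ref{t:ab} are completed in Section~\ref{s:main}.

\section{Groups with few orbits}\label{s:few}

\begin{notation}\label{not}
If the direct part of Theorem~\ref{t:nonab} or~\ref{t:ab} fails for some $r$, there is a sequence of groups whose $i$th term is a counterexample for $c=i$. So we always work with a sequence of groups whose degrees tend to infinity, and we show that a subsequence satisfies the conclusion for a fixed $c$. We pass to subsequences without comment. Thus each numerical parameter is either \emph{bounded} or tends to infinity. Implied constants, and positive constants denoted by $\varepsilon$, are independent of the term of the sequence. A \emph{point} of a vector space is a $1$-space, and logarithms are to base $2$.
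\end{notation}

The first lemma is the diameter argument that underlies \cite{LMT}.

\begin{lemma}\label{l:diam}
Let $G$ have rank $r$ on $\Omega$. Let $S\subseteq G$ contain $1$, be normalised by $G_\alpha$, and generate a transitive subgroup. Then $|\Omega|\leq|S|^{r-1}$. In particular, if $H\leq\GL(V)$ has $r$ orbits and preserves a set $\Delta$ that generates $V$ additively, then $|V|\leq(|\Delta|+1)^{r-1}$.
\end{lemma}

\begin{proof}
The sets $\alpha^{S^j}$ are unions of $G_\alpha$-orbits, and they increase strictly until they equal $\Omega$.
\end{proof}

Suppose that $H$ acts semilinearly on $V=X\otimes_FY$ and preserves both factors. We write $H_X\leq\GammaL(X)$ and $H_Y\leq\GammaL(Y)$ for the full preimages of the induced projective groups. This situation arises whenever $N\lhd H$ and $V$ is a homogeneous $\F_pN$-module. We then take $Y$ to be an irreducible submodule, $F={\rm End}_N(Y)$ and $X=\Hom_N(Y,V)$, and we call this the \emph{decomposition for $N$}.

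\begin{lemma}\label{l:tensor}
Suppose that $H$ has at most $r$ orbits on $X\otimes_FY$. Then $\min(\dim X,\dim Y)<r$, and for $1\leq j\leq\min(\dim X,\dim Y)$ the following hold.
\begin{enumerate}
\item[$(a)$] Each of $H_X$ and $H_Y$ has fewer than $r$ orbits on $j$-spaces.
\item[$(b)$] If $U\leq X$ and $U'\leq Y$ are $j$-spaces, then $H_{U,U'}$ has fewer than $r$ orbits on the tensors of rank $j$ in $U\otimes U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H$ preserves the rank of a tensor, and a tensor of rank $j$ lies in $U\otimes U'$ for a unique pair of $j$-spaces $U,U'$.
\end{proof}

\begin{lemma}\label{l:alg}
Let $\bG$ be a connected reductive group of bounded dimension over $\F_q$, with Weyl group $\WW$. Let $\bG$ act over $\F_q$ on a variety $\PP$ which, over $\overline{\F}_q$, is a product of boundedly many Grassmannians of modules of bounded dimension with bounded weights.
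\begin{enumerate}
\item[$(a)$] If $\bG$ has finitely many orbits, then $\bG(q)$ has boundedly many orbits on $\PP(q)$.
\item[$(b)$] If $\bG$ has no dense orbit, then $\bG(q)$ has at least $\varepsilon q$ orbits on $\PP(q)$. This applies when the action is the reduction modulo $p$ of an action in characteristic $0$ with no dense orbit.
\item[$(c)$] If $S\leq\bG$ is a torus, then each $\bG$-orbit meets the fixed point set $\PP^S$ in at most $|\WW|$ orbits of $C_\bG(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ The action is defined by polynomials of bounded degree in boundedly many variables. So the number of orbits, being finite, is bounded, and so is the number of components of each stabiliser. Now apply the Lang--Steinberg theorem.

$(b)$ A connected group of dimension $n$ has between $(q-1)^n$ and $(q+1)^n$ rational points. Hence every $\bG(q)$-orbit has length $O(q^{\dim\PP-1})$, whereas $|\PP(q)|\geq q^{\dim\PP}$. The second statement holds because the dimension of the stabiliser is upper semicontinuous on the product of Grassmannians over $\mathbb Z$, which is irreducible.

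$(c)$ Fix $x\in\PP$ and a maximal torus $S_1$ of $\bG_x$. If $S$ fixes $x^g$, we may multiply $g$ on the left by an element of $\bG_x$ so that $gSg^{-1}\leq S_1$. Conjugation in $\bG$ induces at most $|\WW|$ maps $S\to S_1$, and the map induced by $g$ determines the $C_\bG(S)$-orbit of $x^g$.
\end{proof}

\section{Actions of simple groups}\label{s:simple}

\subsection{Proof of Theorem~\ref{t:lie}}

The idea of comparing the permutation character with characters induced from a Borel subgroup comes from \cite{Sei}. We obtain absolute constants by working with at most two simple roots at a time.

In this proof $c_1,c_2,\dots$ are absolute constants. By decreasing $\kappa$ we may assume that $q$ is large. Replace $T$ by its simply connected version, and let $R$ be a point stabiliser. Choose a Borel subgroup $B=UD$, with $U=O_p(B)$ and $D$ a Cartan subgroup, such that $U_0=R\cap U$ is a Sylow $p$-subgroup of $R$. By hypothesis $U_0\neq U$. Let $P_i$ ($i\in I$) be the parabolic subgroups that are minimal subject to containing $B$ properly. We use the following standard facts (see \cite[Chapter 2]{GLS}, and \cite{How} for the last statement in (ii)).
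\begin{enumerate}
\item[(i)] Let $\Gamma_i$ be the set of Borel subgroups in $P_i$. The induced group $P_i^{\Gamma_i}$ is a group of inner-diagonal automorphisms of its socle, which is $\PSL_2(q^e)$ with $e\leq3$, $\PSU_3(q)$, $\Sz(q)$ or $\Ree(q)$. The image $X_i$ of $U$ is a Sylow $p$-subgroup, and $|\Gamma_i|=|X_i|+1$.
\item[(ii)] The quotient $X_i/\Phi(X_i)$ is the additive group of a field $F_i$ with $|F_i|\geq q$. The group $B$ acts on it through a homomorphism $\alpha_i:B\to F_i^*$, and $\alpha_i(D)\cong D^{\Gamma_i}$. Also $U/\Phi(U)=\bigoplus_iF_i$.
\item[(iii)] For linear characters $\chi,\chi'$ of $B/U$, the induced characters $\chi^T$ and $\chi'^T$ are equal if $\chi$ and $\chi'$ are conjugate under the Weyl group $\WW$ of $T$. Otherwise they have no common constituent.
\end{enumerate}
Let $\rho$ be the number of $\WW$-orbits of characters $\chi$ with $\la\chi^T,1_R^T\ra\neq0$. By (iii), $T$ has rank at least $\rho$. Inner and diagonal automorphisms fix each $\chi^T$, and they form a subgroup of index at most $6f$ in $\Aut(T)$. So by Clifford's theorem, each irreducible constituent of the permutation character of $N_{\Sym(\Omega)}(T)$ accounts for at most $6f$ of these $\rho$ orbits. It therefore suffices to obtain a contradiction from the assumption $\rho<\kappa_0\sqrt q$, where $\kappa_0$ is a small absolute constant.

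\case{Claim 1: Let $J\subseteq I$ with $|J|\leq2$, and put $\alpha_J=(\alpha_i)_{i\in J}$. For every conjugate $R'$ of $R$, the index of $\alpha_J(R'\cap B)$ in $\prod_{i\in J}F_i^*$ is at most $c_1\rho$.}

The set $J$ corresponds to at most four simple roots of the algebraic group. Let $D_J\leq D$ be the group of rational points of the torus generated by their coroots. These roots define an isogeny of bounded degree on that torus, so $\alpha_J(D_J)$ has bounded index in $\prod_{i\in J}F_i^*$. Hence a character of $B$ that factors through $\alpha_J$ is determined, up to boundedly many choices, by its restriction to $D_J$.

Let $\chi$ factor through $\alpha_J$, and let $w\in\WW$. The restriction of $\chi^w$ to $D_J$ depends only on $\chi$ and on the Cartan integers between our simple roots and their images under $w$. There are boundedly many possibilities for these integers. So each $\WW$-orbit contains boundedly many characters that factor through $\alpha_J$. By Mackey's formula, every character $\chi$ of $\alpha_J(B)/\alpha_J(R'\cap B)$ satisfies $\la\chi^T,1_R^T\ra\neq0$. This proves the claim.

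\case{Claim 2: $U_0$ has nontrivial image in each $F_i$.}

Let $K=(R\cap P_i)^{\Gamma_i}$. By Claim 1, the stabiliser in $K$ of each point of $\Gamma_i$ contains a cyclic $p'$-subgroup of order at least $|F_i|/(c_2\rho)$, and this subgroup fixes a second point. In a two-point stabiliser, the number of elements fixing a third point is at most $q+1$ in the unitary case (where $|F_i|=q^2$), and at most $2$ otherwise. So at least half of the elements of our cyclic subgroup fix exactly two points. Summing over $\Gamma_i$ gives
\[
|K|\geq|X_i||F_i|/(4c_2\rho).
\]
By the lists of maximal subgroups of the groups in (i) (see \cite{BHR}), a subgroup that neither contains the socle nor fixes a point has order at most $c_3|X_i||F_i|/\sqrt q$. Since $\kappa_0$ is small, $K$ contains the socle or fixes a point. In the second case its Sylow $p$-subgroup has order at least $|K|/|F_i|>|X_i|/q\geq|\Phi(X_i)|$. Now $U_0$ is a Sylow $p$-subgroup of $R\cap P_i$, so its image is a Sylow $p$-subgroup of $K$. In both cases this image is not contained in $\Phi(X_i)$, and the claim follows.

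\smallskip
Regard the $F_i$ as $\F_p(R\cap B)$-modules. By Claim 1, $\alpha_i(R\cap B)$ has index less than $\sqrt q$ in $F_i^*$. So it lies in no proper subfield, and $F_i$ is irreducible. If $F_i\cong F_j$ with $i\neq j$, then $\alpha_{\{i,j\}}(R\cap B)$ has index at least $q-1$, contrary to Claim 1. Hence every submodule of $U/\Phi(U)$ is a sum of some of the $F_i$. By Claim 2, $U_0\Phi(U)=U$, so $U_0=U$. This contradiction proves Theorem~\ref{t:lie}. \qed

\subsection{Subgroups with few double cosets up to automorphisms}

\begin{proposition}\label{p:simple}
Let $T$ be a nonabelian simple group with $|T|\to\infty$, and let $R<T$. Suppose that $A=N_{\Aut(T)}(R)$ has boundedly many orbits on the cosets of $R$. Then $R$ contains a subgroup $K$ as in Theorem~$\ref{t:nonab}(a)$ or $(b)$, or else $O^{p'}(P)\leq R\leq P$ for a proper parabolic subgroup $P$ with boundedly many double cosets.
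\end{proposition}

\begin{proof}
The group $T\rtimes A$ acts on the cosets of $R$ with bounded rank.

\case{Case: alternating.} Let $T=A_m$. Lemma~\ref{l:diam}, applied to the $3$-cycles, gives $|T:R|\leq m^{O(1)}$. For large $m$, a subgroup of such index contains the pointwise stabiliser of a set of bounded size \cite[Theorem 5.2A]{DM}.

\case{Case: Lie type with $q\to\infty$.} By Theorem~\ref{t:lie}, $R$ contains a Sylow $p$-subgroup. By Tits' lemma \cite[Section 2.6]{GLS}, $O^{p'}(P)\leq R\leq P$ for a proper parabolic subgroup $P$. Now $A$ normalises $P=N_T(O^{p'}(R))$, so it has boundedly many orbits on the cosets of $P$. The elements of $A$ that preserve types in the building form a subgroup of index at most $6$, and they fix every double coset of $P$. So there are boundedly many double cosets.

\case{Case: Lie type with $q$ bounded.} Here $T$ is classical, and its natural module $V$ has dimension $m\to\infty$. We work in the quasisimple matrix group. Lemma~\ref{l:diam}, applied to the long root elements, shows that $R$ has index $2^{O(m)}$.

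The orbit of a $j$-space under $T$ has length at least $2^{\varepsilon m\min(j,m-j)}$. (For $j\leq m/2$, count the images of a basis by Witt's lemma and divide by the order of $\GL_j$.) So every $R$-invariant subspace has bounded dimension or bounded codimension. Let $V_1$ be the largest one of the first kind and $V_2$ the smallest one of the second kind, and put $V_0=V_1\cap V_2$. Then $W=V_2/V_0$ is irreducible of dimension $m-O(1)$. If there is a form then $V_2=V_1^\perp$, so $W$ inherits a nondegenerate bilinear or Hermitian form.

The kernel of $R$ on $W$ has order $2^{O(m)}$. So $R^W$ has index $2^{O(m)}$ in $\GL(W)$, or in the isometry group of the form. By Aschbacher's theorem and Liebeck's order bound \cite{Lie85} (see \cite{KL}), an irreducible subgroup not containing the quasisimple classical group has index at least $2^{\varepsilon m^2}$, unless it normalises $\Omega^\pm(W)<\Sp(W)$ in characteristic $2$ and contains this group. Hence $R^W$ contains a group $\Gamma$ of the type specified in Theorem~\ref{t:nonab}$(b)$.

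For large $m$ we have $H^1(\Gamma,W)=H^1(\Gamma,W^*)=0$ by \cite{JP}. Consequently, if $E$ is a sum of copies of $W$ or of $W^*$, then every subgroup of $E\rtimes\Gamma$ that maps onto $\Gamma$ contains a conjugate of $\Gamma$. (Factor out its intersection with $E$.)

Let $K\leq R$ be minimal subject to $K^W=\Gamma$. The kernel of $K$ on $W$ lies in $\Phi(K)$, so $K$ has no nontrivial quotient of bounded order. In particular $K$ acts trivially on every section of $V$ of bounded dimension. Apply the previous paragraph to the action on $V_2$, with $E=\Hom(W,V_0)$. By minimality, $K$ preserves a complement to $V_0$ in $V_2$, which we identify with $W$. Apply it again to the action on $V$, with $E=\Hom(V/W,W)$. We get $V=U\oplus W$ with $K$ trivial on $U$. If there is a form, then $U=C_V(K)$ is orthogonal to $W=[V,K]$.
\end{proof}

\section{Quasisimple linear groups}\label{s:quasi}

\begin{notation}\label{not2}
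In this section $L$ is a quasisimple, absolutely irreducible subgroup of $\GL(Y)$, where $Y=\F_q^d$ and $|Y|\to\infty$. We assume that its normaliser $\widetilde L$ in $\GammaL(Y)$ has at most $r$ orbits, and we put $Z=\F_q^*$. If $L$ is of Lie type in characteristic $p$, then each Sylow $p$-subgroup fixes a unique point of $Y$. We let $\Delta$ be the set of these points. It is an $L$-orbit, and it is $\widetilde L$-invariant.
\end{notation}

We need two consequences of L\"ubeck's tables \cite[Theorems 4.4 and 5.1]{Lub}. Let $\bG$ be a simple algebraic group of rank $l$, and identify types $B_l$ and $C_l$ when $p=2$. Modules are taken up to graph automorphisms.
\begin{enumerate}
\item[(L1)] If $l>11$, a nontrivial restricted irreducible module of dimension at most $l^3/8$ has highest weight $\omega_1$, $\omega_2$, $2\omega_1$ or, in type $A_l$, $\omega_1+\omega_l$.
\item[(L2)] A nontrivial restricted irreducible module of dimension at most $\dim\bG+1$ has a root as its highest weight, or is one of the following: a natural module; $\Lambda^2W$ or $S^2W$ for $A_l$; $S^3W$ for $A_1$; the module with highest weight $\omega_3$ for $A_5$, $A_6$, $A_7$ or $C_3$; the $16$-dimensional module for $A_3$ with $p=3$; a spin module for $B_l$ with $l\leq6$, or a half-spin module for $D_l$ with $l\leq7$; the minimal module for $E_6$ or $E_7$.
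\end{enumerate}

\begin{proposition}\label{p:min}
Using Notation~$\ref{not2}$, suppose that $L$ cannot be written over a proper subfield of $\F_q$. Then $(L,Y)$ is as in Table~$\ref{t:one}$.
\end{proposition}

\begin{proof}
The module $Y$ is irreducible over $\F_p$ with endomorphism field $\F_q$. So $\widetilde L/Z$ embeds in $\Aut(L)$, and
\begin{equation}\label{e:order}
q^{d-1}\leq r\,|\Aut(L)|.
\end{equation}
Thus $|L|\to\infty$. If $L$ is of Lie type in a characteristic other than $p$, the Landazuri--Seitz bounds \cite[Theorem 5.3.9]{KL} give $\log|\Aut(L)|=O((\log d)^2)$, contrary to \eqref{e:order}. If $L/Z(L)=A_m$ then $d=O(m\log m)$, so $Y$ is the fully deleted permutation module (see \cite{Jam} and \cite[Section 5.3]{KL}). The multiples of the differences of two basis vectors then form an invariant set of size at most $m^2q$, contrary to Lemma~\ref{l:diam}.

So $L$ is of Lie type in characteristic $p$. Let $\bG$ be the corresponding simple algebraic group and $q_0$ the field parameter of $L$. By Steinberg's theorems \cite[Section 5.4]{KL},
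\[
Y\otimes\overline{\F}_q=W_1\otimes\dots\otimes W_t,
\]
where the $W_i$ are Frobenius twists of nontrivial restricted modules, and twisting by the $q$th power map permutes the $W_i$. Put $m_i=\dim W_i$. When $d$ is bounded we have $q\to\infty$ and $|\widetilde L:ZL|=O(\log q)$, so
\begin{equation}\label{e:log}
\text{$L$ has $O(\log q)$ orbits on the points of $Y$.}
\end{equation}

\case{Case: $t\geq2$.} A factor $W_i$ lying in a cycle of length $u$ under the twist is defined over $\F_{q^u}$. Its fixed point for a Sylow $p$-subgroup is rational over that field, and determines the fixed points in the other members of the cycle. Hence $|\Delta|\leq q^{\sum m_i}$, and Lemma~\ref{l:diam} gives $\prod m_i\leq r(2+\sum m_i)$. So $t$ and $m=\min m_i$ are bounded.

Let $W$ be a factor of dimension $m$, lying in a cycle of length $u$. Then $L/Z(L)$ embeds in $\PSL_m(q^u)$. By \eqref{e:order}, $d$ is bounded, so $q\to\infty$ and
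\[
m^u\leq d\leq u(m^2-1)+1.
\]
Every factor outside the cycle has dimension at least $m$. So either $(u,m,d)=(3,2,8)$, or $t=2$ and $d=m^2$. In the first case \eqref{e:order} gives $L=\SL_2(q^3)$, as in Line 5.

Suppose that $u=2$. Then $|L|\geq q^{m^2-1-o(1)}$ and $q_0\leq q^2$, so $2\dim\bG\geq m^2-1$. Comparing orders with the list (L2), we find that $L$ is $\SL_m(q^2)$, $\Sp_m(q^2)$ with $m\geq4$, or $\SU_m(q)$ with $m\geq3$. The first group is in Line 3, or in Line 1 if $m=2$. For the third, $W\otimes W^{(q)}=W\otimes W^*$ is reducible. For the second, $\Sp_m\times\Sp_m$ has no dense orbit on the points of the space of $m\times m$ matrices $A$, because the eigenvalues of $A^\dagger A$ are invariants, where $\dagger$ is the symplectic adjoint. By Lemma~\ref{l:alg}$(b)$ this contradicts \eqref{e:log}.

Suppose that $u=1$. Then \eqref{e:order} forces $L=\SL_m(q)$, and $Y$ is $W^*\otimes W^\theta$ or $W\otimes W^\theta$ with $\theta\neq1$. A subgroup of index at most $2$ in $\widetilde L$ is induced by $Z$ and $\GammaL(W)$. Let $n$ be the order of $\theta$, and $q_1=|\Fix(\theta)|$. The elements of $W^*\otimes W^\theta$ may be viewed as semilinear maps $A$ of $W$ for which $A^n$ is linear. If $A$ has matrix ${\rm diag}(1,x,0,\dots,0)$, then the ratio of the nonzero eigenvalues of $A^n$ is the norm of $x$, which is an arbitrary element of $\F_{q_1}^*$. This ratio is an invariant, up to inversion and automorphisms of $\F_{q_1}$. So $q_1$ is bounded. For $W\otimes W^\theta$, apply the same argument to the stabiliser of a $2$-space $U\leq W$ and the tensors of rank $2$ in $U\otimes U^\theta$, noting that $U$ and $U^*$ are projectively isomorphic. Thus Line 4 holds.

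\case{Case: $t=1$ and $d\to\infty$.} Here $q\geq q_0$. By \eqref{e:order}, the rank $l$ of $\bG$ tends to infinity and $d=O(l^2)$, so (L1) applies. If $Y$ is not the natural module, then $d\geq l^2/2$ and $|\Delta|\leq q^{O(l)}$, contrary to Lemma~\ref{l:diam}. So Line 1 holds.

\case{Case: $t=1$ and $d$ bounded.} Suppose first that $L$ is not a Suzuki or Ree group. Then $q=q_0^e$, where $e$ is the length of the orbit of the highest weight under the diagram symmetry defining $L$. By \eqref{e:order}, $e(d-1)\leq\dim\bG$, so (L2) applies.

Let $e=1$. By Lemma~\ref{l:alg}$(c)$, with $S$ a maximal torus, each $\bG$-orbit contains boundedly many points of the zero weight space. So by \eqref{e:log} that space has dimension at most $1$. Among the modules whose highest weight is a root, this leaves only natural modules, the minimal modules for $G_2$, and, when $p=3$, the modules of dimensions $7$, $13$, $25$ for $A_2$, $C_3$, $F_4$. The group $B_6$ has no dense orbit on the points of its spin module in characteristic $0$ \cite{SK}, so Lemma~\ref{l:alg}$(b)$ excludes this module. All other modules in (L2) with $e=1$ appear in Table~\ref{t:one}.

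Let $e>1$. The inequality $e(d-1)\leq\dim\bG$ leaves the natural unitary modules and $\Spin_8^-(q_0)$, which are in the table, together with
\[
\SU_m(q_0)\text{ on }\Lambda^2W\ (m\geq5),\quad \Spin_{10}^-(q_0),\quad {}^2E_6(q_0),\quad \Spin_{12}^-(q_0),\quad {}^3D_4(q_0),
\]
the last four in dimensions $16$, $27$, $32$ and $8$. The points of $Y$ are the $\F_{q_0}$-points of the product of the projective spaces of the $e$ graph twists of the module. By Lemma~\ref{l:alg}$(b)$ and \eqref{e:log}, each case is excluded by a nonconstant invariant function on this product in characteristic $0$.

In the first three cases the two modules are dual to each other. For a vector $v$ and a functional $h$, let $\mu(v,h)$ be the functional $x\mapsto h(xv)$ on the Lie algebra, and divide its squared Killing norm by $h(v)^2$. Choose distinct weights $\lambda,\lambda'$ whose difference is not a root. At $v=av_\lambda+bv_{\lambda'}$ and $h=v_\lambda^*+v_{\lambda'}^*$ the value is $(a\lambda+b\lambda',a\lambda+b\lambda')/(a+b)^2$, which is not constant. For $\Spin_{12}^-$, use $Q(v\cdot w)^2/I(v)I(w)$. Here $I$ is the quartic invariant of a half-spin module, $v\cdot w$ is the Clifford product with values in the natural module, and $Q$ is the quadratic form on that module. For ${}^3D_4$, use $\tau(u,v,w)^2/Q(u)Q(v)Q(w)$, where $\tau$ is the triality trilinear form. These two functions are not constant because $I$ and $Q$ are not squares.

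Finally, the groups $\Sz(q)$, $\Ree(q)$ and ${}^2F_4(q)$ have orders about $q^5$, $q^7$ and $q^{26}$. Their nontrivial restricted modules have dimensions $4$; $7,27$; and $26,246,4096$, respectively. So \eqref{e:order} gives $d=4$, $7$ or $26$. The last case is impossible, since the zero weight argument shows that $F_4(q)$ already has at least $\varepsilon q$ orbits on points.
\end{proof}

We call the natural modules of $\SL_d(q)$ and $\Sp_d(q)$, and the module $G_2(q)\,[6]$, the \emph{transitive} modules. We call a module \emph{intransitive} if it is any other module in Table~\ref{t:one}, or a tensor product of two or more modules for different components.

\begin{lemma}\label{l:thin}
Let $Y$ be intransitive, with $q\to\infty$, and let $J\leq\GL(Y)$ normalise each component. Then there is a $2$-space $U$ such that the image of $J_U$ in $\PGL(U)$ has order $O(q)$ or lies in a conjugate of $\PGL_2(q^{1/2})$.
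\end{lemma}

\begin{proof}
By Dickson's list of the subgroups of $\PGL_2(q)$, it suffices to find a $2$-space that meets some $J$-invariant set of points in at least $2$ and at most $q-1$ points.

For a tensor product, take the span of $x\otimes y$ and $x'\otimes y'$, with $x,x'$ independent and $y,y'$ independent. It contains exactly two points of rank one. For a group over a subfield, take a $2$-space defined over the subfield. For a natural unitary or orthogonal module, take a hyperbolic line.

In all other cases $d$ is bounded and $|\Delta|=O(q^{d-2})$. If every $2$-space through two points of $\Delta$ contained at least $q$ of them, then induction on $j$ would give at least $(q-1)^{j-1}$ points of $\Delta$ in every $j$-space spanned by points of $\Delta$. This fails for $j=d$.
\end{proof}

\begin{proposition}\label{p:one}
Using Notation~$\ref{not2}$, if $q\to\infty$ then $(L,Y)$ is as in Table~$\ref{t:one}$.
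\end{proposition}

\begin{proof}
The decomposition for $L$ is $Y=X\otimes_FY_1$, where $|F|=q_1$, $q=q_1^e$, $X=\F_q$ and $\widetilde L_X\leq\GammaL_1(q)$. By Proposition~\ref{p:min} we may assume that $e\geq2$. The space $X$ has at least $q_1^{2e-4}$ subspaces of dimension $2$, and $\widetilde L_X$ induces on them a group of order at most $2q_1^{e-1}\log q$. So $e\leq3$ by Lemma~\ref{l:tensor}$(a)$. Hence $q_1\to\infty$, and Proposition~\ref{p:min} applies to $Y_1$.

On a $2$-space of $X$, the group $\F_q^*$ induces a projective group of order at most $q_1+1$. If $Y_1$ is intransitive, Lemmas~\ref{l:tensor}$(b)$ and~\ref{l:thin} give $|\PGL_2(q_1)|=O(q_1^{5/2}\log q_1)$, which is false. So $Y_1$ is transitive. The case $G_2(q_1)$ with $e=3$ does not occur, since there are more than $q_1^{15}$ points and $|L|<q_1^{14}$. The remaining cases are in Lines 1 and 8.
\end{proof}

\section{Tensor products}\label{s:tensor}

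Throughout this section $q\to\infty$. We first determine which modules can be tensored with a natural module for $\SL_a(q)$.

\begin{lemma}\label{l:grass}
Let $(L,Y)$ be as in Table~$\ref{t:one}$, and let $a\geq2$. Suppose that $\widetilde L$ has boundedly many orbits on subspaces of dimension at most $a$. Then $(L,Y)$ and $a$ are as in one of Lines $1$--$5$ of Table~$\ref{t:two}$.
\end{lemma}

\begin{proof}
Line numbers in this proof refer to Table~\ref{t:one}. If $d$ is bounded then $|L|\geq q^{j(d-j)-o(1)}$ for $j\leq\min(a,d)$. With $j=2$ this excludes Lines 4 and 5, $S^2W$ for $m\geq4$, $\Spin_{11}$, $\Spin_{14}^+$, $G_2(q^{1/2})$, and all of Line 9 except $F_4$. With $j=3$ it excludes $S^2W$, Line 3, and $\Lambda^2W$ for $m\geq6$. It excludes $\Spin_{10}^+$ with $j=4$, and $\SL_5(q)\,[10]$ with $j=5$.

By the classification of prehomogeneous spaces \cite{SK}, there is no dense orbit on $j$-spaces in characteristic $0$ in the following cases: $j=2$ for $\Spin_9$, $\Spin_{12}$ and $E_7$; $j=3$ for $G_2\,[7]$ and $E_6$; and $j=4$ for $\Spin_7$. These are excluded by Lemma~\ref{l:alg}$(b)$. It remains to exclude the following four cases, and for each of them we use $j=2$.

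\case{Case: $\Lambda^2W$ with $m\geq8$, or Line $3$ with $m\geq4$.} Let $v_1,\dots,v_4$ be the vectors $e_{2i-1}\wedge e_{2i}$, or the first four diagonal matrix units. For distinct $t_1,\dots,t_4\in\F_q$, the rank drops at exactly four points of $\la\sum v_i,\sum t_iv_i\ra$. Their cross-ratio is an invariant, up to reordering and field automorphisms. So there are at least $\varepsilon q/\log q$ orbits.

\case{Case: $\Sp_d(q^{1/e})$ with $d\geq4$ and $e>1$.} Let $\phi$ be the $q^{1/e}$th power map. For a nondegenerate $2$-space $\la u,v\ra$, the quantity
\[
\frac{(u,u^\phi)(v,v^\phi)-(u,v^\phi)(v,u^\phi)}{(u,v)\,(u,v)^\phi}
\]
is an invariant, up to field automorphisms. On the $2$-spaces of a fixed nondegenerate $4$-space defined over the subfield, it is a nonconstant rational function of bounded degree in the subfield coordinates. So it takes at least $\varepsilon q^{1/e}$ values.

\case{Case: $\Spin_8^-(q^{1/2})$.} In characteristic $0$, the exterior square of each half-spin module is the Lie algebra. A pair of $2$-spaces, one in each module, thus gives two points $\la x\ra,\la y\ra$ of the Lie algebra. The Killing form yields the nonconstant invariant $(x,y)^2/(x,x)(y,y)$, and Lemma~\ref{l:alg}$(b)$ applies.

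\case{Case: $F_4(q)$ with $p=3$.} Let $S$ be the connected centre of the Levi subgroup defined by the two short simple roots. Its fixed space has dimension $7$, and $C_\bG(S)$ acts on this space through a group of dimension $8$. The fixed space has more than $q^{10}$ subspaces of dimension $2$, and by Lemma~\ref{l:alg}$(c)$ each orbit contains $O(q^8)$ of them.
\end{proof}

\begin{lemma}\label{l:g2}
Let $q$ be even, and let $L=G_2(q)$ act on $X=\F_q^6$.
\begin{enumerate}
\item[$(a)$] $L$ has boundedly many orbits on subspaces, and induces at least $\SL_2(q)$ on each $2$-space.
\item[$(b)$] There is a $3$-space $U$ such that $L_U$ has determinant $1$ on $U$ and fixes a nonzero vector of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a symplectic basis $e_i,f_i$ of weights $\pm\beta_i$, where the $\beta_i$ are short roots with $\beta_1+\beta_2+\beta_3=0$. The points of $X$ are those of the generalised hexagon, and $L$ has three orbits on pairs of distinct points. So every $2$-space is conjugate to $\la e_1,e_2\ra$, $\la e_1,f_2\ra$ or $\la e_1,f_1\ra$. Each of these is preserved by a root subgroup $\SL_2(q)$ acting nontrivially on it.

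Let $P$ be the stabiliser of $\la e_1\ra$. Its Levi subgroup $\GL_2(q)$ and the root groups for $\beta_1,-\beta_2,-\beta_3$ induce on $e_1^\perp/\la e_1\ra$ the full stabiliser in $\Sp_4(q)$ of $\la f_2,f_3\ra$. This parabolic subgroup has boundedly many orbits on $2$-spaces. Every $3$-space of $X$ has a point in its radical, so $L$ has boundedly many orbits on $3$-spaces. Taking perpendicular spaces completes $(a)$.

For $(b)$, let $U=\la e_1,e_2,e_3+f_2\ra$. Its radical is $\la e_1\ra$, so $L_U\leq P$, and $L_U$ has determinant $1$ on the nondegenerate space $U/\la e_1\ra$. This space maps isomorphically onto $e_1^\perp/\la e_1,f_2,f_3\ra$, on which $P$ has determinant $\beta_2+\beta_3=-\beta_1$. Hence $L_U$ fixes $e_1$.
\end{proof}

\begin{proposition}\label{p:two}
Let $V=Y_1\otimes\dots\otimes Y_s$ over $\F_q$, where $s\geq2$ and each $Y_i$ is an absolutely irreducible module for a quasisimple group $L_i$. Suppose that $H\leq\GammaL(V)$ normalises each $L_i$ and has boundedly many orbits. Then $L_1\cdots L_s$ is as in Table~$\ref{t:two}$.
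\end{proposition}

\begin{proof}
By Lemma~\ref{l:tensor}$(a)$ and Proposition~\ref{p:one}, each $(L_i,Y_i)$ is as in Table~\ref{t:one}. We consider the ways of grouping the factors as $V=X\otimes Y$.

\case{Claim 1: $X$ and $Y$ are not both intransitive.}

Otherwise choose $2$-spaces as in Lemma~\ref{l:thin}, with induced groups $K,K'\leq\PGL_2(q)$. By Lemma~\ref{l:tensor}$(b)$ there are $O(\log q)$ double cosets $KgK'$. So neither group has order $O(q)$, and both lie in conjugates of $\PGL_2(q^{1/2})$. This contradicts Theorem~\ref{t:lie} for $\PSL_2(q)$.

\smallskip
It follows that either $s=2$ and some factor is transitive, or $s=3$ and all three factors are transitive.

\case{Claim 2: If $X$ is the module for $\Sp_a(q)$ with $a\geq4$, or for $G_2(q)\,[6]$, then $\dim Y\leq3$ or $Y$ is the natural module for $\SL_b(q)$.}

Suppose not. By Lemma~\ref{l:grass}, $Y$ is a product of two factors, or is a module in one of Lines 1--3 of Table~\ref{t:two}. In each case there is a $4$-space $U'\leq Y$ on which the linear elements of its stabiliser preserve, up to scalars, a nondegenerate alternating, quadratic or Hermitian form, or a structure over a subfield of index $2$ or $3$. For a product we take a tensor product of two $2$-spaces, and for $\Lambda^2W$ we take $\la e_1,e_2\ra\wedge\la e_3,e_4\ra$. In both of these the points of smallest rank form a hyperbolic quadric.

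Let $U\leq X$ be a nondegenerate $4$-space. A tensor of rank $4$ in $U\otimes U'$ carries the alternating form on $U$ to an element $v\in\Lambda^2U'$ with Pfaffian $Q(v)\neq0$, and every such $v$ arises. So by Lemma~\ref{l:tensor}$(b)$, the linear stabiliser of $U'$ has $O(\log q)$ orbits on these points $\la v\ra$.

However, the structure on $U'$ gives a linear form $h_1$, a second quadratic form $h_2$, or a $\phi$-sesquilinear form $h_3$ on $\Lambda^2U'$, where $\phi$ is a field automorphism of order $2$ or $3$. (In characteristic $2$ we replace a quadratic form on $U'$ by its alternating form.) The corresponding function
\[
h_1(v)^2/Q(v),\qquad h_2(v)^2/Q(v)^2\qquad\text{or}\qquad h_3(v,v)^2/Q(v)Q(v)^\phi
\]
is a nonconstant invariant, and it takes at least $\varepsilon q^{1/3}$ values. This proves the claim.

\smallskip
Let $s=2$. If one factor is natural for $\SL_a(q)$, then Lemma~\ref{l:grass} applies. Otherwise Claim 2 gives Line 6 or 7 of Table~\ref{t:two}, unless $X$ is the module $G_2(q)\,[6]$ and the group on $Y$ is $L=\SL_3(q^{1/e})$ with $e>1$ or $L=\SU_3(q^{1/2})$. In that case, apply Lemma~\ref{l:tensor}$(b)$ to the $3$-space of Lemma~\ref{l:g2}$(b)$. It shows that $L$ has $O(\log q)$ orbits on the vectors of $Y$ or of $Y^*$. This is false: in the subfield case consider the multiples of a vector defined over the subfield, and in the unitary case consider the norm.

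Let $s=3$. By Claim 2, all three factors are natural modules for special linear groups over $\F_q$, say of dimensions $a_1\leq a_2\leq a_3$. If $a_1\geq3$, fix a $3$-space in each factor. Their tensor product has about $q^{26}$ points that determine the three subspaces, while the stabiliser induces a projective group of order $O(q^{24}\log q)$. So $a_1=2$. If $a_2\geq4$, the cross-ratio argument of Lemma~\ref{l:grass} gives unboundedly many orbits on the $2$-spaces of $Y_2\otimes Y_3$. So $a_2\leq3$, and Line 1 or 2 of Table~\ref{t:two} holds.
\end{proof}

\section{Families of linear groups with boundedly many orbits}\label{s:ex}

\begin{proposition}\label{p:conv}
If $N$ is as in Table~$\ref{t:one}$ or Table~$\ref{t:two}$, then the number of orbits of $\F_q^*N$ on vectors is bounded in terms of $c$.
\end{proposition}

\begin{proof}
We begin with an observation on $X\otimes Y$, for a group that contains the scalars and the two factor groups. Suppose that the group on $Y$ has boundedly many orbits on subspaces of dimension at most $\dim X$. Then there are boundedly many orbits on $X\otimes Y$ in each of the following situations:
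\begin{equation}\label{e:sit}
\text{the group on $X$ is $\SL_a(q)$; or $\Sp_a(q)$, and $\dim Y\leq3$; or $G_2(q)\,[6]$, and $\dim Y=2$.}
\end{equation}
To see this, consider the tensors of rank $j$, where $j$ is bounded. By Witt's lemma and Lemma~\ref{l:g2}$(a)$, the group on $X$ has boundedly many orbits on $j$-spaces, and it induces at least $\SL_j(q)$ on each of them, with one exception. The exception is a symplectic $3$-space with a $1$-dimensional radical. There the induced projective group has index at most $2$ in the stabiliser of a point. So the number of orbits on the corresponding tensors is at most twice the number of orbits on subspaces of $Y$.

\case{Case: Table~$\ref{t:two}$.} By the observation, it suffices to bound the number of orbits on the relevant subspaces of $Y$. For natural classical modules we use Witt's lemma. For $\SL_b(q^{1/e})$, every $j$-space lies in a subspace of dimension at most $ej$ defined over the subfield, so we may assume that $b$ is bounded. Since $\GL_b$ has finitely many orbits on triples of subspaces, Lemma~\ref{l:alg}$(a)$ applies. For $G_2(q)\,[6]$ we use Lemma~\ref{l:g2}$(a)$.

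The group $\Sz(q)$ has two orbits on points. So it has two orbits on hyperplanes and, by the polarity of the symplectic quadrangle, two on totally isotropic $2$-spaces. The other $2$-spaces are the secants of the ovoid and their perpendicular spaces, and these form two more orbits.

In the remaining cases the algebraic group has finitely many orbits on $j$-spaces for the values of $j$ concerned, by \cite[Theorems 1 and 2]{GLMS}, and Lemma~\ref{l:alg}$(a)$ applies. For $\SL_3(q^2)$ the algebraic group is $\SL_3\times\SL_3$. For $\SL_2\circ\SL_3$ it suffices by duality to take $j\leq3$.

\case{Case: Table~$\ref{t:one}$, Lines $1$ and $8$.} The natural modules and $\Sz(q)$ have just been treated. For a group over a proper subfield $F$, view the module as a tensor product over $F$ with the factor $\F_q$, of dimension $e\leq3$. The group $\F_q^*$ is transitive on the $F$-subspaces of $\F_q$ of each dimension, so \eqref{e:sit} applies.

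\case{Case: Table~$\ref{t:one}$, Line $4$.} As $m$ is bounded, it suffices to count the orbits of $\GL_m(q)$. Let $\phi$ be the automorphism $g\mapsto g^\theta$ for $W^*\otimes W^\theta$, and its composite with the inverse transpose map for $W\otimes W^\theta$. The fixed space of $g$ is then a space of intertwiners between $g$ and $g^\phi$.

For a monic irreducible polynomial $h$, let $n_{h,i}(g)$ be the number of elementary divisors of $g$ divisible by $h^i$. The space of intertwiners between $g$ and $g'$ has dimension
\[
\la g,g'\ra=\sum_{h,i}\deg(h)\,n_{h,i}(g)\,n_{h,i}(g').
\]
The centraliser of $g$ has order at least $2^{-m}q^{\la g,g\ra}$. So by the orbit-counting lemma, the number of orbits is at most
\[
2^m\sum_g q^{\la g,g^\phi\ra-\la g,g\ra},
\]
where $g$ runs over representatives of the conjugacy classes.

Let $S$ be the set of irreducible factors of the characteristic polynomial of $g$, and let $t$ be the sum of the degrees of the members of $S\setminus S^\phi$. Since $\phi$ permutes the irreducible polynomials and preserves degrees, $S^\phi\setminus S$ has the same total degree, and
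\[
\la g,g\ra-\la g,g^\phi\ra=\tfrac12\sum_{h,i}\deg(h)\bigl(n_{h,i}(g)-n_{h,i}(g^\phi)\bigr)^2\geq t.
\]
For given $t$ there are at most $q^t$ choices for $S\setminus S^\phi$. Every other member of $S$ is the image of one of these polynomials under $\phi^i$ with $i<m$, or is fixed by $\phi^i$ for some $1\leq i\leq m$. In the second case its coefficients lie in $\Fix(\theta^{2i})$, a field of order at most $c^{2m}$. So there are $O(q^t)$ classes with a given value of $t$, and the sum is bounded.

\case{Case: $\Spin_8^-(q^{1/2})$.} We apply Lemma~\ref{l:alg}$(a)$ to $D_4$ acting on pairs of points, one from each half-spin module. If both points are singular, there are finitely many orbits by the Bruhat decomposition. The stabiliser of a nonsingular point contains $B_3$, which acts on the other module as its spin module and has two orbits on its points.

\case{Case: $\Ree(q)$.} Let $\bG=G_2$, and let $\gamma$ be the endomorphism with fixed group $\Ree(q)$, so that $\gamma^2$ is the $q$th power map. Let $\PP$ be the projective space of the $7$-dimensional module, and let $g\in\bG$ act on $\PP\times\PP$ as $(g,g^\gamma)$. The map $(x,y)\mapsto(y,x^{(q)})$ is compatible with $\gamma$, and its fixed points are the pairs $(x,x)$ with $x\in\PP(q)$.

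The $\bG$-orbits on $\PP\times\PP$ correspond to the double cosets of $P_1$ or $A_2.2$ with $P_2$ or $\widetilde A_2.2$. Neither the orbits nor their stabilisers depend on $q$. There are finitely many orbits, because $A_2$ and $\widetilde A_2$ are spherical in $G_2$ \cite{Bru}, and $G_2=A_2\widetilde A_2$ in characteristic $3$ \cite{LSS}. The Lang--Steinberg theorem now gives the result.

\case{Case: the other entries of Table~$\ref{t:one}$.} Here $N=\bG(q)$ for an $\F_q$-form of a simple group, of $\SL_m\times\SL_m$ or of $\SL_2\times\SL_2\times\SL_2$. By \cite[Theorem 1]{GLMS}, $\bG$ has finitely many orbits on points. So Lemma~\ref{l:alg}$(a)$ applies.
\end{proof}

\section{Proof of main results}\label{s:main}

\subsection*{Proof of Theorem~\ref{t:nonab}}

Write $M=T_1\times\dots\times T_k$ with $T_i\cong T$. As $G=MG_\alpha$, the group $G_\alpha$ is transitive on the $T_i$.

We first bound $k$. Let $R_i$ be the projection of $M_\alpha$ to $T_i$. If the $R_i$ are proper subgroups, then $\Omega$ maps onto the product of the coset spaces $[T_i:R_i]$, and $G$ preserves the Hamming distance on this product. So $k<r$. Otherwise, by Scott's lemma, $M_\alpha$ is a direct product of diagonal subgroups. It contains no $T_i$, so $|\Omega|\geq|T|^{k/2}$. Lemma~\ref{l:diam} with $S=\bigcup T_i$ gives $|\Omega|\leq(k|T|)^{r-1}$, and again $k$ is bounded. Hence $|T|\to\infty$.

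Let $R=M_\alpha\cap T_1$, a proper subgroup of $T_1$. The normaliser of $T_1$ in $G_\alpha$ has index $k$, so it has at most $kr$ orbits on $\alpha^{T_1}$. It acts on this set as it acts by conjugation on the cosets of $R$. Thus Proposition~\ref{p:simple} applies to $R$. Identify the $T_i$ with $T_1$ by means of elements of $G_\alpha$. Then
\[
R^k\leq M_\alpha\leq N_T(R)^k.
\]
This gives $(a)$ or $(b)$, unless $O^{p'}(P)\leq R\leq P$. In that case $M_\alpha\leq P^k$, and $G_\alpha$ normalises $P^k$. The action of $G_\alpha$ on $\alpha^{P^k}$ is equivalent to its conjugation action on $P^k/M_\alpha$. So there are at most $r$ orbits, and $(c)$ holds.

\smallskip
For the converse in cases $(a)$ and $(b)$, it suffices to bound the number of double cosets of $K$ in $T$. In case $(a)$, $K$ is the stabiliser of a tuple of points of bounded length. In case $(b)$, $K$ has bounded index in the stabiliser of a tuple that consists of a basis of $U$, a basis of the annihilator of $W$ in the dual space and, for symplectic groups in characteristic $2$, a quadratic form polarising to the symplectic form. Two such quadratic forms differ by the square of a linear form. So, using Witt's lemma in case $(b)$, $T$ has boundedly many orbits on pairs of these tuples.

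Now assume $(c)$. The set $\sigma=\alpha^{P^k}$ is a block for $G$, and the abelian group $\Lambda=P^k/M_\alpha$ acts regularly on it. The group $M$ has at most $c^k$ orbits on ordered pairs of blocks. Fix a block $\sigma'$, with corresponding regular group $\Lambda'$. Put $J=G_{\sigma,\sigma'}$, and let $\Theta$ be the set of $M_{\sigma,\sigma'}$-orbits on $\sigma\times\sigma'$.

Any two parabolic subgroups contain a common Cartan subgroup, so $M_{\sigma,\sigma'}$ maps onto $\Lambda'$. The abelian group $\Lambda\times\Lambda'$ is transitive on $\Theta$, and it follows that $\Lambda$ is transitive on $\Theta$. So a quotient $E$ of $\Lambda$ is regular on $\Theta$, and $J$ acts on $\Theta$ by affine maps whose linear parts are given by conjugation on $E$. An affine map has at most as many fixed points as its linear part. Hence $J$ has no more orbits on $\Theta$ than on $E$, and no more on $E$ than on $\Lambda$.

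Finally, $M_\sigma$ centralises $\Lambda$, and $M_\sigma J$ has index at most $c^k$ in $G_\sigma=M_\sigma G_\alpha$. So $J$ has at most $c^{k+1}$ orbits on $\Lambda$, and $G$ has rank at most $c^{2k+1}$. \qed

\medskip
For Theorem~\ref{t:ab} we need one more lemma. Recall that every normal subgroup of a primitive linear group acts homogeneously. In particular, an abelian normal subgroup is cyclic and spans a field.

\begin{lemma}\label{l:comp}
Let $H\leq\GL(V)$ be primitive over $\F_p$, with at most $r$ orbits and $|V|\to\infty$. Let $A$ be a maximal abelian normal subgroup, and suppose that the field it spans has order less than $|V|$. Then $H$ has boundedly many components. One of them, $L$, satisfies $|L|\to\infty$, and $\dim X$ is bounded in the decomposition $V=X\otimes_FY$ for $L$.
\end{lemma}

\begin{proof}
Let $L_1,\dots,L_s$ be the components. In the decomposition for $E(H)$, the irreducible module is a tensor product of $s$ factors, of dimensions $d_i\geq2$. The set of pure tensors is invariant. So Lemmas~\ref{l:tensor}$(a)$ and~\ref{l:diam} give $\prod d_i\leq r(1+\sum d_i)$, and $s$ is bounded.

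Let $C=C_H(A)$, so that $|H:C|\leq\log|V|$, and let $N_0$ be the Fitting subgroup of $C$. By the maximality of $A$, every characteristic abelian subgroup of $N_0$ lies in $A$. So $N_0$ has class at most $2$ and centre $A$. In the decomposition $X_0\otimes_{F_0}Y_0$ for $N_0$, it follows that $b=\dim Y_0$ equals $|N_0:A|^{1/2}$. The automorphisms of $N_0$ that centralise $A$ form a group of order $2^{O((\log b)^2)}$. So Lemma~\ref{l:tensor}$(a)$ gives
\[
|F_0|^{b-1}\leq r\,2^{O((\log b)^2)}\log|F_0|,
\]
and $b$ is bounded.

The generalised Fitting subgroup $N_0E(H)$ of $C$ has centraliser $A$ in $C$. Hence $|C:A|=O(\prod|\Aut(L_i)|)$. Since $|V|\leq r|H|$ and $|A|<|V|^{1/2}$, some component $L$ satisfies $|\Aut(L)|\geq|V|^\varepsilon$. The module $V$ is homogeneous for $L$, and $N_H(L)$ has bounded index in $H$. If $\dim Y\to\infty$, then $\dim X$ is bounded by Lemma~\ref{l:tensor}. If $\dim Y$ is bounded, then $|V|^\varepsilon\leq|\Aut(L)|\leq|F|^{O(1)}$, and again $\dim X$ is bounded.
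\end{proof}

\subsection*{Proof of Theorem~\ref{t:ab}}

Choose an $H$-invariant decomposition $V=V_1\oplus\dots\oplus V_k$ with $k$ maximal. The number of nonzero coordinates of a vector is an invariant, so $k<r$. The group $H_1$ is primitive and has at most $r$ orbits. We may therefore assume that $k=1$ and that $(a)$ fails. Let $L$ and $V=X\otimes_FY$ be as in Lemma~\ref{l:comp}.

Suppose that $|F|$ is bounded. Then $\dim Y\to\infty$, and by Proposition~\ref{p:min}, $L$ is classical and $Y$ is its natural module. Any other component acts faithfully on $X$, so it has bounded order. Hence $L$ is normal, and $(b)$ holds.

Suppose that $|F|\to\infty$. Let $V=X'\otimes_{F'}Y'$ be the decomposition for $N=E(H)$, and note that $F'$ contains $F$. The group $H_{X'}$ is irreducible over $\F_p$ and has at most $r$ orbits. It is also primitive. Indeed, a system of imprimitivity has fewer than $r$ summands. So the summands are fixed by a subgroup of bounded index in $F'^*$, and hence are $F'$-subspaces. Tensoring them with $Y'$ would give a system of imprimitivity for $H$.

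Let $A$ be a maximal abelian normal subgroup of $H_{X'}$ containing $F'^*$. We claim that $A$ spans a field of order $q=|X'|$. If not, then by Lemma~\ref{l:comp} the group $H_{X'}$ has a component $S$ with $|S|\to\infty$. Now $C_H(N)$ may be viewed as a normal subgroup of $H_{X'}$, and $H_{X'}/F'^*C_H(N)$ is a section of $\Out(N)$. As $N$ has boundedly many components, the nonabelian composition factors of this section have bounded order. So the perfect group $S$ lies in $C_H(N)$. Then $S$ is a component of $H$ that centralises $E(H)$, which is impossible. This proves the claim.

Thus $V=\F_q\otimes_{F'}Y'$, the group $H$ is semilinear over $\F_q$, and $N$ is absolutely irreducible. The subgroup of $H$ normalising every component has bounded index. So Proposition~\ref{p:one} or~\ref{p:two} shows that $(c)$ holds.

For the converse, it suffices to bound the number of orbits of $H_0$ on $V_1$. This number is $2$ in case $(a)$. It is bounded by Witt's lemma in case $(b)$, and by Proposition~\ref{p:conv} in case $(c)$. \qed

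\medskip
We close by showing that Example~\ref{ex:bdp} illustrates the only way in which the centraliser of a nonabelian plinth can be large.

\begin{remark}
Let $G$ be as in Theorem~\ref{t:nonab}. The group $C_G(M)$ embeds in $N_M(M_\alpha)/M_\alpha$. In cases $(a)$ and $(b)$ the plinth itself has bounded rank, so $|C_G(M)|$ is bounded. In case $(c)$, with $T$ defined over a field of order $p^f$, the group $C_G(M)$ embeds in the abelian group $P^k/M_\alpha$. Inner and diagonal automorphisms centralise this quotient, so $G_\alpha$ induces on it a group of order at most $k!\,(6f)^k$. Hence $C_G(M)$ is abelian of order at most $r\,k!\,(6f)^k$.
\end{remark}

\end{document}
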